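\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Absolute Objects Classified: Nine Symmetry Types, Plane Waves, Two Horizons, and Volume Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson proposed that Einstein's theory of gravity (GTR) is distinguished by having no absolute objects. Geroch, Pitts and Giulini showed that, on Friedman's local definition, the scalar density $\sqrt{-g}$ is absolute. It was found by changing variables, which leaves open what other changes of variables might uncover. I prove that they uncover nothing more than volume elements. In four or more dimensions, with any cosmological constant and any matter that can vanish, every absolute object determined covariantly by the fields of GTR is locally a function of a volume element. The dependence on the fields may be nonlocal or even discontinuous. First, a theory with a maximally symmetric vacuum is shown to admit at most nine symmetry types of absolute object, six of them rigid. The rigid types are then excluded from GTR, by a plane wave if the cosmological constant vanishes, and otherwise by the Nariai solution and the unequal surface gravities of two Kottler horizons. Special relativity has all nine types and Nordstr\"om's theory has four. GTR has three, the same three as a metric subject to no field equations. Thus Anderson's thesis is true for rigid absolute objects.
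\end{abstract}

keywords: absolute object, general covariance, background independence, density, conformal structure, projective structure

\section{Introduction}

According to James L. Anderson, what sets the General Theory of Relativity (GTR) apart from its predecessors is that none of its geometric objects is absolute, that is, the same in every model up to a covariance transformation (Anderson, 1967, p.~83). Michael Friedman made the required sameness local (Friedman, 1983, pp.~58--60). J. Brian Pitts tested the resulting definition against four counterexamples (Pitts, 2006). He offered answers to three, which involve dust, spaces of constant curvature, and spinors. The fourth, due to Robert Geroch and found also by Domenico Giulini (2007), he accepted. A metric splits into a conformal metric density and the scalar density $\sqrt{-g}$, and the latter equals 1 in suitable coordinates near any point of any model. So GTR has an absolute object. Pitts left undecided whether the definition or Anderson's thesis should give way. He suggested that GTR might still be distinguished by a symmetry group containing the volume-preserving diffeomorphisms.

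Later writers have mostly debated what to make of this example. James Read (2023) accepts the verdict, Oliver Pooley (2017) regards it as a misclassification, and Sebastian De Haro (2024) recommends returning to Anderson's global definition. Gordon Belot (2011) analyzes background independence in other terms. It is recognized that some kinds of field, such as volume elements, nonvanishing vector fields and symplectic forms, are locally all alike whatever their dynamics (Giulini, 2007; Belot, 2011; see also Zajtz, 1988; Pitts, 2007). Antonio Vassallo (2026) surveys the debate.

There is a prior question: what absolute objects does GTR have? The scalar density went unnoticed for four decades because one must change variables to see it. The same change of variables exposes something much more serious in Nordstr\"om's theory, namely a fixed light cone structure (Giulini, 2007). A cleverer change, involving curvature or the solution of a differential equation, might conceivably expose such a structure in GTR. Explaining away $\sqrt{-g}$ would then accomplish little. De Haro (2024) remarks of a related definition that checking every formulation of a theory does not seem feasible, and I know of no earlier result that bounds the absolute objects of GTR from above. The following will be proved.

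\begin{quote}
\textbf{Theorem.} Take GTR in dimension $n\geq4$, with any cosmological constant $\Lambda$ and any matter fields that are allowed to vanish. Let $\sigma$ be a geometric object determined covariantly by the metric and matter fields, and suppose that $\sigma$ is absolute. Then each point of each model lies in a chart in which the components of $\sigma$ are constant, and these components are unchanged by every coordinate transformation with unit Jacobian determinant.
\end{quote}

Thus $\sigma$ carries no more local structure than a volume element does. This proves Pitts's suggestion about the symmetry group, in local form and for all covariant changes of variables at once. It also supports a revision of Anderson's thesis that can be verified for GTR.

The proof has two parts. Section 3 lists the symmetries that an absolute object can have in a theory with a maximally symmetric vacuum. The method there is that of \'Elie Cartan's theory of pseudogroups (Singer and Sternberg, 1965; Kobayashi and Nagano, 1964), and the algebras that appear are classical. Closely related are V.~I. Ogievetsky's theorem that the affine and conformal algebras together generate all polynomial vector fields (Ogievetsky, 1973) and the maximality theorem of Boniver and Lecomte (2000). I give a direct proof of the smooth version needed here. Sections 4--6 show that the solutions of Einstein's equations rule out six of the nine possibilities. This second part, and the resulting classification of absolute objects, are to my knowledge new.

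\section{Concomitants and changes of variables}

All manifolds are connected and of dimension $n\geq4$, all fields are smooth, and the signature is $(-,+,\dots,+)$. A theory is a class of models $m=\langle M,g,\Phi\rangle$, closed under diffeomorphisms, where $\Phi$ stands for the matter fields. Different models may have different manifolds.

I use geometric objects in the broad sense that Pitts urges. The components take values in some manifold, and their transformation law depends smoothly on the first $r$ derivatives of the coordinate change, for some finite $r$. In modern terms these are sections of natural bundles (Kol\'a\v{r}, Michor and Slov\'ak, 1993). Tensors, densities, connections and objects with nonlinear transformation laws are all included, as is any finite list of them. A \emph{symmetry} of $\sigma$ is a locally defined vector field $X$ whose flow preserves $\sigma$, or equivalently one with $\Lie_X\sigma=0$. Symmetries are closed under Lie brackets. The value of $\Lie_X\sigma$ at a point is linear in $X$ and depends only on the Taylor polynomial of $X$ of degree $r$ there.

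By a \emph{concomitant} I mean any rule that assigns to each model $m$ a geometric object $\sigma[m]$ of a fixed kind, subject to two conditions. First, $\sigma[\phi^*m]=\phi^*\sigma[m]$ for every diffeomorphism $\phi$. Second, models related by an internal gauge transformation receive the same object. This is the meaning of ``determined covariantly'' in the Theorem. The rule need not be local or continuous in $m$, and it need not be defined off-shell. Two formulations of a theory whose models correspond covariantly, up to gauge, have the same concomitants.

A concomitant is \emph{absolute} if, for any models $m$ and $m'$, every point of $M$ has a neighborhood that can be mapped diffeomorphically into $M'$ so as to carry $\sigma[m]$ to $\sigma[m']$. This is a weak form of Friedman's condition. Global equivalence implies it, so the restrictions found below hold for globally absolute concomitants too.

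Call a model \emph{empty} if the flows of its complete Killing fields preserve its matter fields up to gauge, as they do when the matter fields vanish. Call an empty model a \emph{vacuum} if its space-time is Minkowski, de Sitter or anti-de Sitter space-time. Covariance will be used only through the following consequence:
\begin{equation}\label{inherit}
\Lie_X\sigma[m]=0\quad\mbox{for every complete Killing field $X$ of an empty model $m$.}
\end{equation}
Indeed, if $\phi_t$ is the flow of $X$, then $\phi_t^*\sigma[m]=\sigma[\phi_t^*m]=\sigma[m]$. Every Killing field used below is complete.

\section{A maximally symmetric vacuum permits at most nine types of absolute object}

Let $\bar g$ be the metric of a vacuum, $\bar\Gamma$ its connection, and $\bar\sigma$ the value there of some concomitant. A vector field is affine if $\Lie_X\bar\Gamma=0$. It is projective if $\Lie_X\bar\Gamma^\mu_{\nu\rho}=\delta^\mu_\nu\psi_\rho+\delta^\mu_\rho\psi_\nu$ for some $\psi$, so that its flow preserves unparametrized geodesics.

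\begin{quote}
\textbf{Classification.} The symmetries of $\bar\sigma$ are exactly the vector fields in one of the following nine classes. If $\bar g$ is not flat, only classes 1, 3, 6, 7, 8 and 9 are needed.
\end{quote}

\begin{center}
\begin{tabular}{cll}
Type & Symmetries & Example\\ \hline
1 & Killing & metric\\
2 & homothetic & conformal metric density and connection\\
3 & conformal Killing & conformal metric density\\
4 & affine and divergence-free & connection and $\sqrt{-g}$\\
5 & affine & connection\\
6 & projective & trace-free part of the connection\\ \hline
7 & divergence-free & $\sqrt{-g}$\\
8 & locally constant divergence & $\Gamma^\mu_{\mu\nu}=\partial_\nu\ln\sqrt{-g}$\\
9 & all & constant scalar
\end{tabular}
\end{center}

To prove this, fix a point $p$, put $V=T_pM$, and use normal coordinates at $p$. Let $L$ be the Lie algebra of germs at $p$ of symmetries of $\bar\sigma$. By (\ref{inherit}) it contains the Killing algebra $\mathcal K$. For $k\geq0$, let $L_k$ consist of the members of $L$ that vanish at $p$ together with their first $k$ derivatives. The Killing fields span $V$, so $L=\mathcal K+L_0$.

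Let $P_k$ be the space of vector fields whose components are homogeneous polynomials of degree $k+1$. Taking the Taylor term of that degree identifies $L_k/L_{k+1}$ with a subspace $G_k$ of $P_k$, and $[G_j,G_k]\subset G_{j+k}$. In particular $G_0$ is a subalgebra of $P_0=gl(V)$ containing the Lorentz algebra $so(V)$. The flows of Killing fields act transitively and preserve both $\bar g$ and $\bar\sigma$. Hence whatever is proved about all symmetries at $p$ holds at every point.

Three facts of representation theory are needed.

(i) Under $so(V)$, the algebra $gl(V)$ is the sum of $so(V)$, the multiples of the identity, and the irreducible space of traceless symmetric matrices. Therefore either $G_0\subset so(V)\oplus\mathbb R$ or $G_0\supset sl(V)$.

(ii) For $k\geq1$, $P_k$ is the sum of two inequivalent irreducible $sl(V)$-modules (Fulton and Harris, 1991, \S15). One is the space $S_k$ of fields with $\partial_\mu X^\mu=0$. The other is the space $Q_k$ of fields $q(x)\,x^\mu\partial_\mu$ with $q$ homogeneous of degree $k$. I also write $S_0=sl(V)$.

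(iii) Every Lorentz-equivariant linear map from $G_0$ to $V^*$ or to $P_1$ is zero. By complete reducibility such a map extends to $gl(V)$. It is then an invariant tensor with three indices, or one with five indices that is symmetric in a pair of them. Invariant tensors of $so(V)$ are sums of products of metrics and at most one Levi-Civita tensor (Weyl, 1939, ch.~II). An odd number of indices requires the Levi-Civita tensor and odd $n$. Since $n\geq4$, the only candidate is the Levi-Civita tensor itself for $n=5$, and it has no symmetric pair.

\emph{First case: $G_0\subset so(V)\oplus\mathbb R$.} For $X\in L_0$, the tensor $\Lie_X\bar g$ is proportional to $\bar g$ at $p$. Adding a Killing field does not change it. So every symmetry satisfies the conformal Killing equation at $p$, and hence everywhere.

\emph{Second case: $G_0\supset sl(V)$ and $G_1\subset Q_1$.} Regard $\Lie_X\bar\Gamma$ at $p$ as an element of $P_1$, and let $\Theta(X)$ be its component in $S_1$. The projective equation holds at $p$ just when $\Theta(X)=0$. Now $\Theta$ vanishes on $\mathcal K$. It also vanishes on $L_1$, where $\Lie_X\bar\Gamma^\mu_{\nu\rho}=\partial_\nu\partial_\rho X^\mu$ at $p$ and this lies in $G_1\subset Q_1$. So $\Theta$ induces a Lorentz-equivariant map on $L_0/L_1=G_0$, which is zero by (iii). Every symmetry is therefore projective.

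By (i) and (ii), what remains is $G_0\supset sl(V)$ with $G_1=S_1$ or $G_1=P_1$. In either event $G_k\supset S_k$ for every $k$. To see this, let $x,y,z$ be three of the coordinates and suppose that $G_k\supset S_k$ for some $k\geq1$. Then $G_{k+1}$ contains
\[
[\,y^2\partial_x,\;x^{k+1}\partial_z\,]=(k+1)\,y^2x^k\partial_z .
\]
This is a nonzero element of $S_{k+1}$, so $G_{k+1}\supset S_{k+1}$ by irreducibility.

\emph{Third case: $G_1=S_1$.} Consider the gradient at $p$ of the covariant divergence of $X\in L$. It vanishes on $\mathcal K$, and it vanishes on $L_1$ because $G_1=S_1$. It thus induces an equivariant map $G_0\to V^*$, which is zero by (iii). So every symmetry has locally constant divergence. A member of $L_k$ whose leading term lies in $S_k$ has zero divergence at $p$, and is therefore divergence-free.

Now let $Y$ be any divergence-free field. Subtract a Killing field with the same value at $p$. The remainder is divergence-free, so its lowest Taylor term, if any, lies in some $S_k$. That term can be removed by subtracting a divergence-free member of $L_k$. After finitely many steps the remainder has zero Taylor polynomial of degree $r$. Hence $\Lie_Y\bar\sigma=0$ at $p$, and likewise at every point. The divergence-free germs have codimension one among those of constant divergence, so $L$ is of type 7 or 8.

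\emph{Fourth case: $G_1=P_1$.} Bracketing a Killing field equal to $\partial_x$ at $p$ with a symmetry whose leading term is $x^2\partial_x$ shows that $x\partial_x\in G_0$. So $G_0=P_0$. If $G_k=P_k$ for some $k\geq1$, then $G_{k+1}$ contains
\[
[\,y^2\partial_x,\;x^{k+1}\partial_x\,]=(k+1)\,y^2x^k\partial_x ,
\]
which is not in $S_{k+1}$. By (ii), $G_{k+1}=P_{k+1}$. The subtraction argument now applies to every vector field, and $L$ is of type 9.

It remains to list the algebras in the first two cases. For a metric of constant curvature, the germs of conformal Killing fields form $so(2,n)$ and those of projective fields form $sl(n+1,\mathbb R)$. Fields of either sort are determined by their value and first two derivatives at a point (Kobayashi, 1972, ch.~IV).

Suppose that $\bar g$ is not flat. Then $\mathcal K$ is $so(1,n)$ or $so(2,n-1)$. Its complement in the conformal algebra is its vector representation, and its complement in the projective algebra is its traceless symmetric representation. Both are irreducible, so $L$ is of type 1, 3 or 6.

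Suppose that $\bar g$ is flat. The conformal algebra adds to $\mathcal K$ two inequivalent irreducible Lorentz modules, the dilation and the special conformal fields. Brackets of the latter with translations produce the dilation, so the first case gives types 1, 2 and 3. In the second case $L$ contains the algebra of type 4. The projective algebra adds to it the dilation and $Q_1$, and brackets of $Q_1$ with translations again produce the dilation. This gives types 4, 5 and 6, and completes the proof.

An absolute object is everywhere locally equivalent to its vacuum value, so it has the same local symmetry algebra at every point of every model. I call it \emph{rigid} if this algebra is finite-dimensional (types 1--6) and \emph{flexible} otherwise (types 7--9). The distinction is adapted from the geometers' notions of finite type and rigidity (Kobayashi, 1972; Gromov, 1988).

\section{Rigid absolute objects require an invariant flat conformal or projective structure}

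Suppose that a theory with a vacuum has a rigid absolute object $\sigma$. Let $m$ be any empty model, with Levi-Civita connection $\nabla$. ``Invariant'' will mean invariant under the complete Killing fields of $m$. Then the following hold.

\begin{quote}
(C) If $\sigma$ is of type 1, 2 or 3, then $M$ carries an invariant Lorentzian conformal structure with vanishing Weyl tensor.

(P) If $\sigma$ is of type 1, 2, 4, 5 or 6, then near each point there is an invariant tensor $T^\mu_{\nu\rho}=T^\mu_{\rho\nu}$ such that the connection $\hat\nabla=\nabla+T$ is projectively flat.
\end{quote}

For (C), pull back the conformal class of $\bar g$ by the local diffeomorphisms that carry $\sigma[m]$ to $\bar\sigma$. One must check that the results agree on overlaps. Two such maps differ by a local diffeomorphism $\chi$ of the vacuum that preserves $\bar\sigma$. Its derivative carries $G_0$ at $q$ to $G_0$ at $\chi(q)$. It therefore carries the one derived algebra $[G_0,G_0]=so(V)$ to the other. The only Lorentz-invariant bilinear forms are multiples of the metric, so $\chi^*\bar g$ is a multiple of $\bar g$, and the signature makes the factor positive. The pullbacks thus define one conformally flat structure on all of $M$. By (\ref{inherit}) the Killing fields of $m$ are carried to symmetries of $\bar\sigma$, which are conformal Killing fields of $\bar g$. So the structure is invariant.

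For (P), pull back $\bar\Gamma$ by one such map. The result is projectively flat, by Beltrami's theorem that metrics of constant curvature are so. By (\ref{inherit}) the Killing fields of $m$ are projective fields for it. Add the unique term $\delta^\mu_\nu\omega_\rho+\delta^\mu_\rho\omega_\nu$ that makes its difference $T$ from $\nabla$ trace-free, and call the new connection $\hat\nabla$. This leaves the projective class unchanged. For a Killing field $X$, the tensor $\Lie_XT=\Lie_X\hat\nabla$ is both trace-free and pure trace, so it vanishes.

Projective flatness will be used through Weyl's criterion (Eisenhart, 1927, ch.~III). The curvature of a projectively flat torsion-free connection has the form
\begin{equation}\label{proj}
\hat R(Y,Z)W=B(Z,W)Y-B(Y,W)Z+\big(B(Z,Y)-B(Y,Z)\big)W
\end{equation}
for some bilinear form $B$. Here $\hat R(Y,Z)=[\hat\nabla_Y,\hat\nabla_Z]-\hat\nabla_{[Y,Z]}$.

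Nothing in (C) or (P) says that the flat structure is that of $g$. It is therefore not enough to note that solutions of Einstein's equations are curved. Nor does symmetry always suffice: Llosa and Carot (2009) show that an analytic four-dimensional space-time with a non-null Killing field locally admits a flat metric sharing that Killing field. One needs solutions whose symmetries, taken together, are incompatible with every flat structure of the relevant sort.

\section{A plane wave excludes rigid absolute objects when $\Lambda=0$}

Consider on $\mathbb R^n$ the symmetric plane wave (Cahen and Wallach, 1970)
\begin{equation}\label{wave}
g=2\,du\,dv+\sum_{i=1}^{n-2}a_ix_i^2\,du^2+\sum_{i=1}^{n-2}dx_i^2 ,
\end{equation}
with $a_1=1$, $a_2=-1$, and any other $a_i$ zero. It is Ricci-flat because $\sum a_i=0$. I claim that (C) and (P) both fail near the origin $o$.

At $o$ write $U=\partial_u$, $K=\partial_v$ and $E_i=\partial_i$. The Christoffel symbols vanish there, and $\Gamma^i_{uu}=-a_ix_i$ gives $R(E_i,U)U=-a_iE_i$, with no sum. Direct substitution shows that $\partial_u$, $\partial_v$ and
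\[
X_{f,i}=f(u)\,\partial_i-f'(u)\,x_i\,\partial_v ,\qquad f''=a_if,
\]
are Killing fields. They are complete, span every tangent space, and preserve $du$.

The fields $\partial_u$, $\partial_v$ and the $X_{f,i}$ with $f(0)=1$, $f'(0)=0$ form a basis at $o$ and have vanishing covariant derivative there. Lie and covariant derivatives along them thus agree at $o$, so an invariant tensor field has vanishing covariant derivative at $o$. That derivative is itself invariant. Hence every invariant tensor field is parallel near $o$.

The $X_{f,i}$ with $f(0)=0$, $f'(0)=1$ vanish at $o$. Their linear parts are the null rotations
\[
N_iU=E_i,\qquad N_iE_j=-\delta_{ij}K,\qquad N_iK=0 .
\]

Suppose that (C) holds. Choose the metric $\hat g$ in the conformal class that has the same volume element as $g$. It is invariant, hence parallel, so its Levi-Civita connection is that of $g$. Thus $\hat g$ is Ricci-flat but not flat, and its Weyl tensor is nonzero. This contradicts (C).

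Suppose that (P) holds. Since $T$ is parallel,
\begin{equation}\label{curv}
\hat R(Y,Z)W=R(Y,Z)W+T(Y,T(Z,W))-T(Z,T(Y,W)).
\end{equation}
Invariance at $o$ gives $N_iT(Y,Z)=T(N_iY,Z)+T(Y,N_iZ)$. Write
\[
T(U,U)=bK+2cU+2\sum_je_jE_j .
\]
Applying $N_i$ yields $T(E_i,U)=cE_i-e_iK$. Applying $N_j$ to this yields
\[
T(E_i,E_j)=\delta_{ij}w,\qquad w=T(K,U)-cK .
\]
For each $j$ choose $i\neq j$ and apply $N_i$ to $T(E_i,E_j)=0$, obtaining $T(K,E_j)=0$. Then every $N_j$ annihilates $w=T(E_1,E_1)$, so $w$ is a multiple of $K$, and so is $T(K,U)$.

Modulo multiples of $K$, one now has $T(E_i,T(U,U))\equiv2c^2E_i$ and $T(U,T(E_i,U))\equiv c^2E_i$. Equation (\ref{curv}) becomes
\[
\hat R(E_i,U)U\equiv(c^2-a_i)E_i .
\]
But by (\ref{proj}) the coefficient of $E_i$ must be $B(U,U)$ for every $i$. This contradicts $a_1\neq a_2$.

Thus no theory that has Minkowski space-time and (\ref{wave}) as empty models has a rigid absolute object. The conclusion is not special to Einstein's equations. Ricci-flat plane waves remain solutions when terms polynomial in the curvature and its derivatives are added (Horowitz and Steif, 1990).

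\section{Nariai and Kottler: Excluding rigid absolute objects when $\Lambda\neq0$}

Write the matter-free field equations as $R_{\mu\nu}=\lambda g_{\mu\nu}$, with $\lambda=2\Lambda/(n-2)\neq0$. The vacuum is de Sitter or anti-de Sitter space-time. This time two further solutions will be used.

Condition (P) fails on any product $\mathcal N\times\Sigma$, where $\mathcal N$ is two-dimensional de Sitter or anti-de Sitter space-time and $\Sigma$ is a sphere or hyperbolic space of dimension $n-2$. The isotropy at a point includes the boosts of $\mathcal N$ and the rotations of $\Sigma$. Lower the upper index of $T$ and use a null basis along $\mathcal N$. Boost invariance removes the components with one or three indices along $\mathcal N$. Those with two such indices have one along $\Sigma$, and vanish because no nonzero vector is invariant under rotations. Those wholly along $\Sigma$ form an invariant three-index tensor of $so(n-2)$ with a symmetric pair, which vanishes as in (iii). So $T=0$.

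Now take $Z$ non-null and tangent to $\mathcal N$. Then $R(Y,Z)Z=0$ for $Y$ tangent to $\Sigma$, so (\ref{proj}) gives $B(Z,Z)=0$. For nonzero $Y$ tangent to $\mathcal N$ and orthogonal to $Z$, $R(Y,Z)Z$ is a nonzero multiple of $Y$, so $B(Z,Z)\neq0$. This contradiction refutes (P). Giving the factors the curvatures $\lambda$ and $\lambda/(n-3)$ produces the Nariai solution of the field equations, or its analog for negative $\lambda$.

Only type 3 is left, and the Nariai solution does not exclude it. Multiplying the metric of $\mathcal N$ by a suitable negative constant yields an invariant, conformally flat Lorentzian metric, with time and space interchanged on $\mathcal N$. A global obstruction is available instead.

Put $\lambda=(n-1)k/\ell^2$ with $k=\pm1$. Let $\gamma$ be the metric of curvature $k$ on the sphere or hyperbolic space $\Sigma$. The Kottler solutions are (Gibbons and Hawking, 1977; Birmingham, 1999)
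\begin{equation}\label{kottler}
g=-f\,dt^2+\frac{d\rho^2}{f}+\rho^2\gamma,\qquad
f=k\left(1-\frac{\mu}{\rho^{n-3}}-\frac{\rho^2}{\ell^2}\right).
\end{equation}
For $\mu>0$, the function $kf$ is strictly concave and tends to $-\infty$ at both ends of $0<\rho<\infty$. For small $\mu$ it is somewhere positive, so it has exactly two zeros $\rho_1<\rho_2$, both simple. The surface gravities of these horizons are
\[
\kappa_j=\tfrac12|f'(\rho_j)|=\frac12\left|\frac{n-3}{\rho_j}-\frac{(n-1)\rho_j}{\ell^2}\right| .
\]
As $\mu\to0$, $\rho_1\to0$ and $\rho_2\to\ell$, so $\kappa_1\to\infty$ and $\kappa_2\to1/\ell$. Fix $\mu$ with $\kappa_1\neq\kappa_2$.

Attach to the block $\rho_1<\rho<\rho_2$ the full Kruskal chart at each horizon (Walker, 1970). The result is a solution on $\mathcal N\times\Sigma$, where $\mathcal N$ is now a connected surface. In the $j$th chart, with null coordinates $y_\pm$, the Killing field $\xi=\partial_t$ is the boost $\pm\kappa_j(y_+\partial_+-y_-\partial_-)$. Each chart is invariant under its boost, so $\xi$ is complete. At the origin of the $j$th chart $\xi$ vanishes, and its linear part has eigenvalues $\pm\kappa_j$. These eigenvalues are properties of the vector field, independent of any metric.

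Suppose that (C) holds. The rotations of $\Sigma$ about a point have unit determinant, so they preserve each metric of the conformal class at that point. Hence $T\mathcal N$ is orthogonal to $T\Sigma$, and the restriction to $T\Sigma$ is a multiple of $\gamma$. The multiple is positive because the signature is Lorentzian and $\dim\Sigma\geq2$. Choose the representative $\hat g$ for which it is 1. This choice is invariant, so $\hat g=h+\gamma$, where $h$ is a Lorentzian metric on $\mathcal N$ having $\xi$ as a Killing field.

When the Weyl tensor vanishes, the sectional curvatures in an orthonormal frame have the form $K_{ab}=s_a+s_b$, so $K_{01}+K_{23}=K_{02}+K_{13}$. Take directions $0,1$ along $\mathcal N$ and $2,3$ along $\Sigma$. The right side vanishes for a product, so $h$ has constant curvature $-k$. With $D$ the connection of $h$, the Killing identity then reads
\[
D_cD_a\xi_b=-k\,(h_{cb}\xi_a-h_{ca}\xi_b).
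\]
Contracting with $D^a\xi^b$ shows that
\[
I=\tfrac12D_a\xi_b\,D^a\xi^b-k\,\xi_a\xi^a
\]
has zero gradient, and so is constant on $\mathcal N$. At the $j$th zero of $\xi$, however, $I=-\frac12\partial_a\xi^b\,\partial_b\xi^a=-\kappa_j^2$. This contradicts $\kappa_1\neq\kappa_2$. So (C) fails, and GTR has no rigid absolute object for any value of $\Lambda$.

\section{Scalar density revisited: Which absolute objects does GTR have?}

The Theorem can now be proved. By sections 3--6, an absolute concomitant of GTR is flexible, so every divergence-free field is a symmetry of $\bar\sigma$. Choose coordinates in the vacuum with $\sqrt{-\bar g}=1$. The coordinate translations are divergence-free, so $\bar\sigma$ has constant components.

Let $\chi$ be a coordinate transformation with unit Jacobian determinant. To find its effect at a given point, compose with translations so that the point is $0$ and $\chi(0)=0$. The maps $\chi_s(x)=\chi(sx)/s$ form a smooth path of unit-Jacobian maps from the linear part of $\chi$, at $s=0$, to $\chi$. That linear part is joined to the identity within $SL(n,\mathbb R)$. The velocity fields of these paths are divergence-free, so the transformed components at $0$ do not change along them. Thus $\chi$ leaves the components unchanged. Absoluteness transfers such charts to every point of every model, which proves the Theorem.

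All three flexible types occur. Their examples in the table are absolute for arbitrary metrics, since one can always arrange $\sqrt{-g}=1$ locally. Objects of type 9 are locally constant scalars, apart from possible dependence on orientation, and so belong with the ``confined'' objects of Thorne, Lee and Lightman (1973).

It would be wrong to conclude that the volume element in question must be $\sqrt{-g}$. If $F$ is any positive scalar concomitant, then $F\sqrt{-g}$ is absolute too. One may take $F=1+(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma})^2$ in some units. Yet the pair $(\sqrt{-g},F\sqrt{-g})$ is not absolute, because the ratio $F$ is constant in the vacuum but not in the Schwarzschild or Kottler solutions. So absolute objects cannot always be combined. Once changes of variables are admitted, Anderson's symmetry group should be defined from a list of objects that is absolute as a whole. Any finite list of that sort is a single absolute object. By the Theorem, its local symmetries include all transformations that preserve some volume form.

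\section{Nordstr\"om, Torretti, dust and spinors: Does rigidity give the right verdicts?}

These results suggest an answer to Pitts's question whether to revise the definition or the thesis. Keep the definition, and say that a theory has \emph{prior geometry} (the phrase is from Misner, Thorne and Wheeler, 1973) when it has a rigid absolute concomitant. This property is unaffected by covariant changes of variables. It also makes no reference to an action principle, so deriving a metric's flatness with a Lagrange multiplier does not conceal it.

One might worry that rigidity has been chosen merely to exempt $\sqrt{-g}$. But for an absolute object in a theory with a vacuum, three independently motivated conditions are each equivalent to rigidity.

First, its symmetries preserve a light cone structure or a set of free-fall paths, that is, a conformal or a projective structure. This holds for types 1--6 by section 3. It fails for types 7--9 because conformal and projective algebras are finite-dimensional.

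Second, it permits no hole transformations: a symmetry that vanishes on an open set vanishes throughout its connected domain. This holds for conformal and projective fields, which are determined by finitely many derivatives at a point. It fails for the flexible types, which admit $(\partial_y\psi)\partial_x-(\partial_x\psi)\partial_y$ for any $\psi$ of compact support in a unimodular chart.

Third, its type cannot be obtained without field equations. Consider the theory whose models are all Lorentzian manifolds. It includes Minkowski space-time and (\ref{wave}), so its absolute objects are of types 7, 8 and 9 exactly.

The types can also be listed completely for the usual comparison theories.

\begin{center}
\begin{tabular}{ll}
Theory & Types of absolute object\\ \hline
Flat metric (special relativity) & all nine\\
Constant curvature, fixed nonzero value & 1, 3, 6, 7, 8, 9\\
Constant curvature, arbitrary value & 3, 6, 7, 8, 9\\
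Nordstr\"om's theory & 3, 7, 8, 9\\
GTR, any $\Lambda$ & 7, 8, 9\\
Metric with no field equations & 7, 8, 9
\end{tabular}
\end{center}

The first two rows follow from section 3, because the metric itself is absolute.

The third row is the space-time analog of Roberto Torretti's example (Torretti, 1984). Minkowski and de Sitter space-time are both vacua, so the symmetry algebra of an absolute object must appear on both lists. The flat-space algebras of types 1, 2, 4 and 5 have the translations as an ideal, whereas the finite-dimensional algebras on the de Sitter list are simple. Those four types are therefore excluded. Type 3 occurs because constant curvature implies conformal flatness, as Pitts observed. Type 6 occurs by Beltrami's theorem. So the unparametrized geodesics supply a second rigid absolute object, in addition to the one that Pitts identified.

For the fourth row, take Nordstr\"om's theory in the four-dimensional Einstein--Fokker form, in which the Weyl tensor vanishes and, absent matter, so does the scalar curvature. The conformal metric density is absolute. The product of two-dimensional anti-de Sitter space-time with a sphere of equal radius is an empty model. By section 6 it violates (P), so no other rigid type occurs.

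Pitts's dust and spinor examples fall under the Theorem. If dust is described by its mass current, as he recommends, then the current may vanish, and no rigid absolute object can be built from it and the metric.\footnote{Pitts is wary of relying on models with no dust anywhere. For $\Lambda=0$ the proofs use only small neighborhoods. If concomitants are local, and absoluteness compares arbitrary points of arbitrary models, it is enough that dust-free patches of Minkowski space-time and of (\ref{wave}) occur in some models.} The same holds for spinor fields. The timelike leg of a tetrad is not a concomitant, since it changes under local Lorentz transformations. No covariant gauge condition can make it one, because by (\ref{inherit}) every vector concomitant vanishes in the vacuum. Similarly, a flat metric or flat torsion-free connection added to GTR cannot be fixed in all models by any covariant condition, local or not, for it would then be a rigid absolute concomitant.

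The limits of these results should be stated. The restriction $n\geq4$ is necessary, since in three dimensions the metric of matter-free GTR is itself absolute. Newtonian theories, and others with no maximally symmetric vacuum, lie outside the classification, and I do not propose rigidity as a necessary condition for prior geometry in them. Gauge-dependent fields, topology and boundary conditions are not classified either.

Finally, the symmetric models cannot simply be discarded. On a class of models in which $n$ chosen curvature scalars $I^A$ have everywhere independent gradients (compare Komar, 1958), $\eta_{AB}\,dI^AdI^B$ is a flat metric and a concomitant. The Theorem shows that no such construction extends to the whole theory. It thus depends on Anderson's requirement, which Pitts also invokes against the dust example, that an absolute object be present in every model (Anderson, 1967, pp.~339--340).

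\section{Conclusion}

Several conclusions follow from testing all concomitants of a theory instead of one choice of variables. First, a maximally symmetric vacuum leaves room for at most nine symmetry types of absolute object. Second, GTR has none of the six rigid types, in any dimension from four upward and for any cosmological constant. The scalar density counterexample is therefore as strong as a counterexample built covariantly from the fields of GTR can be: every absolute concomitant is locally a function of a volume element. Third, the types present distinguish special relativity, the constant curvature theories, Nordstr\"om's theory and GTR from one another. Finally, Anderson's thesis holds in a precise revised form. Einstein's equations yield no type of absolute object beyond those that come with having a metric at all.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
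\item Anderson, J. L. (1967). \emph{Principles of Relativity Physics}. Academic Press.
\item Belot, G. (2011). Background-independence. \emph{General Relativity and Gravitation}, 43:2865--2884. arXiv:1106.0920.
\item Birmingham, D. (1999). Topological black holes in anti-de Sitter space. \emph{Classical and Quantum Gravity}, 16:1197--1205.
\item Boniver, F. and Lecomte, P. B. A. (2000). A remark about the Lie algebra of infinitesimal conformal transformations of the Euclidean space. \emph{Bulletin of the London Mathematical Society}, 32:263--266. arXiv:math/9901034.
\item Cahen, M. and Wallach, N. (1970). Lorentzian symmetric spaces. \emph{Bulletin of the American Mathematical Society}, 76:585--591.
\item De Haro, S. (2024). Book review: \emph{Background Independence in Classical and Quantum Gravity}, by James Read. arXiv:2410.00935.
\item Eisenhart, L. P. (1927). \emph{Non-Riemannian Geometry}. American Mathematical Society.
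\item Friedman, M. (1983). \emph{Foundations of Space-Time Theories}. Princeton University Press.
\item Fulton, W. and Harris, J. (1991). \emph{Representation Theory: A First Course}. Springer.
\item Gibbons, G. W. and Hawking, S. W. (1977). Cosmological event horizons, thermodynamics, and particle creation. \emph{Physical Review D}, 15:2738--2751.
\item Giulini, D. (2007). Remarks on the notions of general covariance and background independence. \emph{Lecture Notes in Physics}, 721:105--120. arXiv:gr-qc/0603087.
\item Gromov, M. (1988). Rigid transformations groups. In Bernard, D. and Choquet-Bruhat, Y., editors, \emph{G\'eom\'etrie Diff\'erentielle}. Hermann.
\item Horowitz, G. T. and Steif, A. R. (1990). Spacetime singularities in string theory. \emph{Physical Review Letters}, 64:260--263.
\item Kobayashi, S. (1972). \emph{Transformation Groups in Differential Geometry}. Springer.
\item Kobayashi, S. and Nagano, T. (1964). On filtered Lie algebras and geometric structures I. \emph{Journal of Mathematics and Mechanics}, 13:875--907.
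\item Kol\'a\v{r}, I., Michor, P. W., and Slov\'ak, J. (1993). \emph{Natural Operations in Differential Geometry}. Springer.
\item Komar, A. (1958). Construction of a complete set of independent observables in the general theory of relativity. \emph{Physical Review}, 111:1182--1187.
\item Llosa, J. and Carot, J. (2009). Flat deformation theorem and symmetries in spacetime. \emph{Classical and Quantum Gravity}, 26:055013. arXiv:0809.1030.
\item Misner, C. W., Thorne, K. S., and Wheeler, J. A. (1973). \emph{Gravitation}. Freeman.
\item Ogievetsky, V. I. (1973). Infinite-dimensional algebra of general covariance group as the closure of finite-dimensional algebras of conformal and linear groups. \emph{Lettere al Nuovo Cimento}, 8:988--990.
\item Pitts, J. B. (2006). Absolute objects and counterexamples: Jones-Geroch dust, Torretti constant curvature, tetrad-spinor, and scalar density. \emph{Studies in History and Philosophy of Modern Physics}, 37:347--371. arXiv:gr-qc/0506102.
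\item Pitts, J. B. (2007). Absolute objects, counterexamples and general covariance. PhilSci Archive, item 3284.
\item Pooley, O. (2017). Background independence, diffeomorphism invariance, and the meaning of coordinates. In \emph{Towards a Theory of Spacetime Theories}. Birkh\"auser. arXiv:1506.03512.
\item Read, J. (2023). \emph{Background Independence in Classical and Quantum Gravity}. Oxford University Press.
\item Singer, I. M. and Sternberg, S. (1965). The infinite groups of Lie and Cartan, Part I. \emph{Journal d'Analyse Math\'ematique}, 15:1--114.
\item Thorne, K. S., Lee, D. L., and Lightman, A. P. (1973). Foundations for a theory of gravitation theories. \emph{Physical Review D}, 7:3563--3578.
\item Torretti, R. (1984). Space-time physics and the philosophy of science. \emph{British Journal for the Philosophy of Science}, 35:280--292.
\item Vassallo, A. (2026). General relativity and background independence. arXiv:2606.15224.
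\item Walker, M. (1970). Block diagrams and the extension of timelike two-surfaces. \emph{Journal of Mathematical Physics}, 11:2280--2286.
\item Weyl, H. (1939). \emph{The Classical Groups}. Princeton University Press.
\item Zajtz, A. (1988). Geometric objects with finitely determined germs. \emph{Annales Polonici Mathematici}, 49:157--168.
\end{list}

\end{document}
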